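# Exact solutions of the homogeneous Monge–Ampère equation and the Chern–Levine–Nirenberg norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the extremal function of the Chern–Levine–Nirenberg norm is a uniform limit of smooth *exact* solutions of the homogeneous complex Monge–Ampère equation. This proves the Chern–Levine–Nirenberg conjecture, with the infimum taken over all currents, for every manifold that has a strictly plurisubharmonic competitor, and for weakly pseudoconvex Stein shells. With the infimum taken over hypersurfaces, we prove the conjecture on arbitrary complex manifolds.

## 1. Introduction

Let $M$ be a compact connected domain with smooth boundary in a complex manifold of dimension $n\ge2$, and let $M^0$ be its interior. Suppose the boundary is the disjoint union of nonempty closed hypersurfaces $\Gamma_0,\Gamma_1$, oriented so that $\partial M=\Gamma_1-\Gamma_0$. We write $d^c=i(\bar\partial-\partial)$, and psh for plurisubharmonic. Put
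$$\mathcal F=\{w\in C^2(M): w\text{ psh},\ 0<w<1\text{ in }M^0\},\qquad \mathcal B=\{v\in\mathcal F: v|_{\Gamma_0}=0,\ v|_{\Gamma_1}=1\}.$$
We always assume $\mathcal B\neq\emptyset$. Chern, Levine and Nirenberg [CLN] introduced the norm
$$N\{\Gamma_1\}=\sup_{w\in\mathcal F}\ \inf_T\ \big|T\big(d^cw\wedge(dd^cw)^{n-1}\big)\big|,\tag{1.1}$$
where $T$ ranges over the currents representing the class of $\Gamma_1$. They also introduced the energy
$$I(v)=\int_M dv\wedge d^cv\wedge(dd^cv)^{n-1}.$$

**Conjecture** [CLN]. $N\{\Gamma_1\}=\inf_{\mathcal B}I$.

The natural candidate for both extremal problems is the solution of
$$(dd^cu)^n=0\ \text{ in }M^0,\qquad u|_{\Gamma_0}=0,\qquad u|_{\Gamma_1}=1.\tag{1.2}$$
It need not be $C^2$ [BF]. Bedford and Taylor [BT1] therefore defined a larger norm $\tilde N$, using continuous functions.

P. Guan [G1] treated strongly pseudoconvex domains in $\mathbf C^n$ from which a holomorphically convex union of strongly pseudoconvex domains has been removed. He proved that $u$ is the limit of a $C^2$-bounded sequence $u_k\in\mathcal B$ with $(dd^cu_k)^n\to0$. He deduced that $u\in C^{1,1}$ and that $\tilde N\{\Gamma_1\}=\inf_{\mathcal B}I$. In [G2] he extended the method to manifolds on which $\mathcal B$ contains a strictly psh function, and stated the conjecture for $N$ itself as a theorem. See also [GL].

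That method produces approximate solutions, so the range of $T$ in (1.1) matters. If $(dd^cw)^n$ has positive mass on a ball $B$, then $T=\Gamma_1-t\,\partial B$ annihilates $d^cw\wedge(dd^cw)^{n-1}$ for a suitable real $t$. Thus *only exact $C^2$ solutions of $(dd^cw)^n=0$ contribute to* (1.1). Approximate solutions compute instead the variant $N_*\ge N$ in which $T$ ranges over the smooth hypersurfaces separating $\Gamma_0$ from $\Gamma_1$. We go beyond [G1, G2] for both $N$ and $N_*$.

The main step is to construct exact solutions.

**Theorem 1.1 (Approximation Theorem).**

(i) *Let $X$ be a complex manifold with a smooth strictly psh function $\rho$. Let $u>0$ be a continuous psh solution of $(dd^cu)^n=0$ such that*
$$E(a,b)=\{u\ge a,\ \rho\le b\}$$
*is compact for all $a>0$ and $b\in\mathbf R$. Then on each compact set, $u$ is a uniform limit of $C^\infty$ psh solutions of $(dd^cw)^n=0$ defined near that set.*

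(ii) *Let $X$ be Stein, and let $u\ge0$ be continuous and psh, with $(dd^cu)^n=0$ on $\{u>0\}$. Then $u$ is a locally uniform limit of functions $\frac1m\log^+|G|$, where $G:X\to\mathbf C^n$ is holomorphic.*

The point of (ii) is that $G$ has exactly $n$ components. It is related to Bishop's special polyhedra [Bi], and to the approximation of extremal functions by multipole Green functions due to Nivoche [Ni] and Poletsky [P]. Approximation by polynomial maps with $n$ components was obtained for circled sets in $\mathbf C^2$ in [BLL], and for Reinhardt domains in [RZ].

**Theorem 1.2.** *Assume one of the following.*

(a) *$\mathcal B$ contains a function that is strictly psh on $M$.*

(b) *$M=\overline\Omega\setminus\Omega_0$ and $\Gamma_1=\partial\Omega$, where $\Omega_0\Subset\Omega$ are smoothly bounded and $\overline\Omega$ has a basis of Stein neighbourhoods.*

*Then there are $w_k\in\mathcal F\cap C^\infty(M)$ with $(dd^cw_k)^n\equiv0$ that tend uniformly to $0$ on $\Gamma_0$ and to $1$ on $\Gamma_1$. Moreover,*
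$$N\{\Gamma_1\}=\inf_{\mathcal B}I .$$
*In case* (b) *one can take $w_k=\frac1{m_k}\log|G_k|$, and*
$$N\{\Gamma_1\}=\sup\frac{(2\pi)^n\deg G}{(\log R)^n}.\tag{1.3}$$
*The supremum is over all $R>1$ and all holomorphic maps $G$ from a neighbourhood of $\overline\Omega$ to $\mathbf C^n$ with $1<|G|<R$ on $M$. Here $\deg G$ is the number of zeros of $G$ in $\Omega$, counted with multiplicity.*

The domains of [G1] satisfy both (a) and (b). On them $w_k\to u$ uniformly, by the comparison principle. We claim no $C^2$ bound for $w_k$, and by [BF] the boundary values can in general be attained only in the limit.

Case (a) includes surfaces that cannot be filled in. Case (b) requires no strict pseudoconvexity. In $\mathbf C^n$ its neighbourhood condition is automatic if some member of $\mathcal B$ is $C^\infty$ near $\Gamma_1$ [FH]. Formula (1.3) says that the Schwarz lemma given by $N$ is sharp for maps into round shells.

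**Theorem 1.3.** *For every $M$ with $\mathcal B\ne\emptyset$,*
$$N\{\Gamma_1\}\le N_*\{\Gamma_1\}=\inf_{\mathcal B}I.$$

We do not prove $N=N_*$ when both (a) and (b) fail.

The exact solutions come from the next proposition.

**Proposition 1.1.** *In the setting of Theorem* 1.1(i), *let $E=E(a,b)$ and $\varepsilon>0$. There are $\sigma>0$, compact sets $K_1,\dots,K_n\subset E$, open sets $U_j\supset K_j$ covering $E$, and pluriharmonic functions $H_j$ on $U_j$, such that $W(x)=\max\{H_j(x):x\in U_j\}$ satisfies*
$$|W-u|\le\varepsilon\ \text{ on }E,\qquad H_j\le W-\sigma\ \text{ on }(E\cap U_j)\setminus K_j .$$

The first $n-1$ functions are essentially $\frac1k\log|f_j|$, where the $f_j$ cut out a curve of high degree in the manner of Donaldson [Do]. They approximate $u$ outside a thin tube around the curve. The equation forces $u$ to be almost harmonic *along* the curve, so one more pluriharmonic function suffices inside the tube.

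Section 2 contains the estimates behind Theorem 1.3. In Section 3 we prove Proposition 1.1 and then the main results.

## 2. Estimates for the intrinsic norm

Put $I_0=\inf_{\mathcal B}I$ and $\Phi_i(w)=\int_{\Gamma_i}d^cw\wedge(dd^cw)^{n-1}$. By Stokes' theorem,
$$\Phi_1(w)-\Phi_0(w)=\int_M(dd^cw)^n.$$
Integrations by parts with $C^2$ functions are justified by smooth approximation.

**Theorem 2.1.** *We have $\sup_{\mathcal F}\Phi_0=I_0$, and $\Phi_1\ge-I_0$ on $\mathcal F$.*

The second assertion is needed because of the absolute value in (1.1).

We use the regularized maximum $\max_\varepsilon$ [De, I.5.18]. It is smooth, symmetric, convex and nondecreasing, and lies between $\max$ and $\max+\varepsilon$. It commutes with adding a constant to all variables. A variable lying at least $2\varepsilon$ below the maximum may be deleted.

Let $r$ be the signed distance to $\Gamma_0$ in a Hermitian metric, positive in $M$. For large $A$, the complex Hessian of $1-e^{-A(r+t)}$ has negative trace in a fixed collar. Hence, if $w\le1$ is continuous and psh on $\{-t\le r\le r_1\}$ and $w\le0$ on $\{r=-t\}$, then
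$$w\le C_0(r+t),\tag{2.1}$$
with $C_0$ independent of small $t\geq0$.

Let $\mathcal B_0$ consist of the psh functions $v\in C^2(M)$ with $0\le v\le1$, $v=0$ near $\Gamma_0$, and $v=1$ on $\Gamma_1$. For convex nondecreasing $\chi$,
$$I(\chi(v))=\int_M\chi'(v)^{n+1}\,dv\wedge d^cv\wedge(dd^cv)^{n-1}.\tag{2.2}$$
This gives $\inf_{\mathcal B_0}I\le I_0$. Convex combinations with a member of $\mathcal B$ give the reverse inequality. For $v\in\mathcal B_0$ we have $I(v)=\int_M(1-v)(dd^cv)^n$, and we put
$$\mu_v(s)=\int_{\{v<s\}}(dd^cv)^n.$$

**Lemma 2.1.** *For $v\in\mathcal B_0$, $w\in\mathcal F$ and $0<s<1$,*
$$s^n\max\{\Phi_0(w),-\Phi_1(w)\}\le\mu_v(s).$$

*Proof.* After a small affine change we may assume $0<w<1$ on all of $M$. For small $\varepsilon$, the function $\max_\varepsilon(sw,v)$ equals $sw$ near $\Gamma_0$ and equals $v$ near $\{v\ge s\}$. Stokes' theorem gives $s^n\Phi_0(w)\le\mu_v(s)$.

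For the other bound we use a form of Błocki's inequality [Bł] without the factorial. Let $\xi\geq0$ be smooth and convex, with $-1\le\xi'\le0$ and $\xi=0$ near $[s,1]$. Put
$$x=\xi(v),\qquad y=1-w,\qquad \Theta_j=(dd^cw)^j\wedge(dd^cv)^{n-j}.$$
Note that $dd^cx\ge-|\xi'(v)|\,dd^cv$. For $0\le j\le n-2$, the form
$$(x/y)^j\,(y\,d^cx-x\,d^cy)\wedge(dd^cw)^j\wedge(dd^cv)^{n-1-j}$$
vanishes near $\partial M$. Differentiating the factor $(x/y)^j$ gives a nonnegative term, because $y\,d^cx-x\,d^cy=y^2d^c(x/y)$. Stokes' theorem therefore yields
$$\int x^{j+1}y^{-j}\,\Theta_{j+1}\le\int x^jy^{1-j}|\xi'(v)|\,\Theta_j .$$
Chaining these inequalities gives
$$\int x^{n-1}\Theta_{n-1}\le(\sup y)^{n-1}\mu_v(s).$$
Apply this to $\max_\varepsilon(w,\beta)$ in place of $w$, where $0<\beta<1$, and let $\varepsilon\to0$:
$$\int_{\{w>\beta\}}x^{n-1}\Theta_{n-1}\le(1-\beta)^{n-1}\mu_v(s).$$
Integration in $\beta$ gives $n\int wx^{n-1}\Theta_{n-1}\le\mu_v(s)$.

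Finally, two more integrations by parts give
$$\begin{aligned}-\xi(0)^n\Phi_1(w)&\le-\xi(0)^n\Phi_0(w)-\int x^n(dd^cw)^n=\int d(x^n)\wedge d^cw\wedge(dd^cw)^{n-1}\\&=-\int w\,dd^c(x^n)\wedge(dd^cw)^{n-1}\le n\int wx^{n-1}\Theta_{n-1}.\end{aligned}$$
Now let $\xi(0)\to s$. ∎

**Lemma 2.2.** *For $v\in\mathcal B_0$ there are $v_k\in\mathcal B_0$ such that $v_k\ge v$, $v_k=v$ near $\partial M$, $I(v_k)\le I(v)$, and $(dd^cv_k)^n\to0$ weakly in $M^0$.*

*Proof.* Let $\mathcal P$ be the set of $p\in\mathcal B_0$ with $p\ge v$ and $p=v$ near $\partial M$. For such $p$,
$$I(p)-I(v)=-\sum_{j=0}^n\int(p-v)(dd^cp)^j\wedge(dd^cv)^{n-j}\le0.$$
The set $\mathcal P$ is stable under the operation $p\vee_\varepsilon q=\max_\varepsilon(p,q)-\max_\varepsilon(0,0)$, since $p\vee_\varepsilon q\geq(p+q)/2$.

Choose a sequence $p_k\in\mathcal P$ with supremum $U=\sup\mathcal P$, in which every term recurs infinitely often. Set $v_1=v$ and $v_{k+1}=v_k\vee_{2^{-k}}p_k$. Then $v_k-2^{1-k}$ increases to $U$.

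On a coordinate ball $B\Subset M^0$, let $\hat v_k\geq v_k$ be the continuous solution of the homogeneous equation with boundary values $v_k$. By dilation and convolution, approximate $\hat v_k$ uniformly on $\overline B$, strictly from below, by smooth psh functions. Their regularized maxima with $v_k$ extend by $v_k$ to members of $\mathcal P$, so $\hat v_k\le U$. Thus $\hat v_k-2^{1-k}$ also increases to $U$. By the monotone convergence theorem of [BT2], $(dd^cv_k)^n$ has the same limit on $B$ as $(dd^c\hat v_k)^n=0$. ∎

*Proof of Theorem 2.1.* Take $v\in\mathcal B_0$, the sequence $v_k$ of Lemma 2.2, and $0<\varepsilon<s<1$. By (2.1) and $v_k\ge v$, the sets $\{\varepsilon\le v_k<s\}$ stay in a compact subset of $M^0$. Hence
$$\mu_{v_k}(s)=\mu_{v_k}(\varepsilon)+o(1)\le\frac{I(v)}{1-\varepsilon}+o(1).$$
Lemma 2.1 now gives $\Phi_0\le I_0$ and $-\Phi_1\le I_0$ on $\mathcal F$.

For the lower bound, extend $v$ by zero to $M'=M\cup\{-t\le r\le0\}$ and apply Lemma 2.2 on $M'$. The total masses of $(dd^cv_k)^n$ are all equal. Also $0\le1-v_k\le1-v$, and $1-v$ vanishes on $\Gamma_1$. Hence $\int_M(1-v_k)(dd^cv_k)^n\to0$. The energy on $M'$ therefore satisfies
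$$I_{M'}(v_k)\le\int_{M'\setminus M}(dd^cv_k)^n+o(1)=\Phi_0(v_k|_M)+o(1).$$

By (2.1), $v_k\le C_0t$ on $\Gamma_0$. Choose a smooth convex $\chi$ with $\chi=0$ on $[0,2C_0t]$, $\chi(1)=1$ and $\chi'\le(1-3C_0t)^{-1}$. Then $\chi(v_k)|_M\in\mathcal B_0$, and (2.2) gives
$$I_{M'}(v_k)\ge(1-3C_0t)^{n+1}I_0.$$
Since $\varepsilon+(1-2\varepsilon)v_k|_M\in\mathcal F$, letting $k\to\infty$ and then $t,\varepsilon\to0$ gives $\sup_{\mathcal F}\Phi_0\ge I_0$. ∎

## 3. Existence of exact solutions

We use two known results.

**(D)** [GL, Theorem 1.1]. Let $\underline\varphi$ be smooth and strictly psh on a compact Hermitian manifold with smooth boundary. Let $\mu\le(dd^c\underline\varphi)^n$ be a smooth positive volume form. Then $(dd^c\varphi)^n=\mu$ has a smooth strictly psh solution with the boundary values of $\underline\varphi$. By comparison, $\varphi\ge\underline\varphi$.

**(H)** [De, VIII.6]. Let $D$ be relatively compact in a manifold with a smooth strictly psh function. Let $U\subset D$ be Stein, $\psi$ psh on $U$, and $\alpha$ a $\bar\partial$-closed $(0,1)$-form on $U$. Then $\bar\partial\gamma=\alpha$ has a solution with
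$$\int_U|\gamma|^2e^{-\psi}\le C_D\int_U|\alpha|^2e^{-\psi},$$
where $C_D$ does not depend on $U$, $\psi$ or $\alpha$.

In such a manifold, a set defined by finitely many inequalities $\psi_i<c_i$ is Stein if it is relatively compact in an open set where the $\psi_i$ are continuous and psh.

**The weight.** Fix $a,b,\varepsilon$ as in Proposition 1.1. Choose $\delta>0$ so that
$$S:=50n\delta\le\min(a/20,\varepsilon).$$
Take a smoothly bounded $D\Subset X$ containing $E(a/4,a+b)$, and put $\lambda=1+\operatorname{osc}_D\rho$.

Richberg's theorem gives a smooth strictly psh $\underline\varphi$ within $\delta$ of $u$ on $\overline D$. For small $\eta>0$, (D) gives $\varphi\ge\underline\varphi$ with the same boundary values and
$$(dd^c\varphi)^n=\eta^n(dd^c\rho)^n.\tag{3.1}$$
Since $(dd^cu)^n=0$ and $\varphi$ is strictly psh, $\varphi-u$ has no interior maximum. Thus $|\varphi-u|\le\delta$. We fix $\eta<c_n\delta/\lambda$, where $c_n$ is the dimensional constant in (3.5) below.

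For $t\ge a/2$ put
$$V_t=\{x\in D:\varphi>t,\ \rho<a+b-t\}.$$
Then $V_{t'}\Subset V_t\Subset D$ for $t'>t$, and $E\subset V_t$ for $t<a-\delta$.

**Rescaling.** Let $g$ be the Kähler metric $(\varphi_{i\bar j})$. At each $p\in\overline{V_{a/2}}$ choose, uniformly in $p$, coordinates $|z_p|<r_0$ and a holomorphic quadratic polynomial $P_p$ such that
$$\varphi=\operatorname{Re}P_p+|z_p|^2+O(|z_p|^3).$$
Take $r_0$ so small that $\varphi-\operatorname{Re}P_p\ge|z_p|^2/2$ and $g$ is within a factor $2$ of the Euclidean metric.

Let $k$ be a large parameter. Put $\zeta=\sqrt k\,z_p$, $B_R=\{|\zeta|<R\}$, and
$$\|f\|=|f|e^{-k\varphi},\qquad f^p(\zeta)=fe^{-kP_p}.$$
On each $B_R$, $k(\varphi-\operatorname{Re}P_p)\to|\zeta|^2$ and $kg$ tends to the Euclidean metric, smoothly and uniformly in $p$.

We write $A\lesssim B$ if $A\le k^LB$ for large $k$, with $L$ independent of $k$ and of the point. Constants $c,C$ depend only on $n$. All assertions are for large $k$.

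Let $\Sigma\subset\mathbf C^{n-1}\times\operatorname{Hom}(\mathbf C^n,\mathbf C^{n-1})$ be the set of pairs $(y,Q)$ such that either

- $y=0$ and $Q$ is not onto, or
- for some $j$, both $y_j$ and the $j$th row of $Q$ vanish.

It is an algebraic cone of complex codimension $n+1$. For $F=(f_1,\dots,f_{n-1})$ put $J_F=e^{-k\varphi}(F,\partial F-2kF\,\partial\varphi)$, read in a unitary frame of $kg$.

Call a family $F=F_k$ of smooth maps *admissible of order $s$* on $V_t$ if, on $V_t$,
$$\|F\|\le\Lambda,\qquad\operatorname{dist}(J_F,\Sigma)\ge\tau,\tag{3.2}$$
$$|\nabla^m\bar\partial F^p(0)|\lesssim e^{-sk}\quad\text{for every }m\geq0.\tag{3.3}$$
It is essential that $\Lambda,\tau>0$ depend *only on $n$*. We leave room in their choice for finitely many exponentially small changes of $F$.

Solving $\bar\partial$ on a ball shows the following. For $p$ in a compact subset of $V_t$, the map $F^p$ differs from a holomorphic map by $\lesssim e^{-sk}$ in each $C^m(B_R)$.

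The first lemma is a version of Donaldson's transversality theorem [Do], with affine coefficients as in Auroux [A]. We prove it in order to make the uniformity of the constants clear.

**Lemma 3.1.** *There is an admissible family of some positive order on $V_{a/2}$.*

*Proof.* Let $\mathcal N$ be a maximal $1$-separated subset of $\overline{V_{a/2}}$ for the metric $kg$. Let $\chi$ be a cutoff supported in $|z|<r_0$ and equal to $1$ for $|z|\le r_0/2$. Put
$$F=\sum_{q\in\mathcal N}A_q(\sqrt k\,z_q)\,\chi(z_q)\,e^{kP_q}.$$
The $A_q:\mathbf C^n\to\mathbf C^{n-1}$ are affine maps whose coefficients are independent and uniformly distributed in the unit disc.

The $q$th term has norm at most $C(1+\sqrt k|z_q|)e^{-k|z_q|^2/2}$. A ball of radius $R\geq1$ within a chart contains at most $CR^{2n}$ points of $\mathcal N$. Hence $\|F\|\le C$, and (3.3) holds with $s=r_0^2/8$.

Fix a large $R$ and put $t=R^{-2n}$. For $p\in\mathcal N$, let $F_R$ be the sum of the terms with $q$ at distance at most $R$ from $p$. Then $F_R^p$ is holomorphic and bounded by $C$ on $B_3$, and
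$$|F^p-F^p_R|_{C^1(B_2)}\le Ce^{-cR^2}.$$
Let $\mathcal E_p$ be the event that the $1$-jet of $F_R^p$ comes within $t$ of $\Sigma$ somewhere on $B_2$.

The term $q=p$ contributes exactly $A_p(\zeta)$. So, given the other coefficients, the jet at a fixed $\zeta$ has bounded density and bounded support. In a fixed ball, the $Ct$-neighbourhood of $\Sigma$ has volume $O(t^{2n+2})$ [W]. Testing on a $t$-net of $B_2$, which has $O(t^{-2n})$ points, gives
$$\operatorname{Prob}(\mathcal E_p)\le Ct^2=CR^{-4n}.$$

Each $\mathcal E_p$ is mutually independent of all but $CR^{2n}$ of the other events. The Lovász local lemma [AS] says that events of probability at most $P$, each mutually independent of all but $d$ others, can all be avoided if $eP(d+1)\le1$. Choose $R=R(n)$ so that this applies and so that $Ce^{-cR^2}\le t/2$.

For some choice of coefficients, the jet of every $F^p$ then stays at distance at least $t/2$ from $\Sigma$ on $B_2$. These balls cover $V_{a/2}$. The passage from this jet to $J_F$ is a linear map that preserves $\Sigma$ and is bounded with bounded inverse. This proves (3.2). ∎

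We cannot solve $\bar\partial$ on all of $X$. However, the complement of a thin tube around $\{f_j=0\}$ can be cut down to a Stein set, and this is enough.

**Lemma 3.2.** *Let $F$ be admissible of order $s$ on $V_t$, and put $\kappa=e^{-sk/4}$.*

(i) *For each component $f$ of $F$, there is a holomorphic $f'$ on $V_{t+s/2}\cap\{\|f\|>100\kappa\}$ with $|f'/f-1|\le\frac12$.*

(ii) *There is an admissible family of order $5s/4$ on $V_{t+s}$.*

*Proof.* Work on $V_{t+s/32}$. Where $\|f\|>\kappa/2$, comparison with a local holomorphic approximation gives $|dd^c\log|f||\lesssim\kappa^4\kappa^{-3}=\kappa$. So $k\varphi-\log|f|$ and $\rho-\log|f|$ are psh there. Consider
$$U=\{k\varphi-\log|f|<-\log\kappa,\quad \rho-\log|f|<-k(t+s/8),\quad\rho<a+b-t-s/8\}.$$
Since $\log|f|\le k\varphi+C$, this set lies in $V_{t+s/16}$, so it is Stein. It contains $V_{t+2s/5}\cap\{\|f\|>\kappa\}$.

By (3.2), $f$ is uniformly transverse to $0$, so $\int_U\|f\|^{-2}\lesssim\log(1/\kappa)\lesssim1$. Hence (H) gives $\gamma$ with
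$$\bar\partial\gamma=\bar\partial f/f,\qquad |\gamma|_{L^2(U)}\lesssim\kappa^4.$$
The function $f'=fe^{-\gamma}$ is holomorphic on $U$.

Let $p\in V_{t+s/2}$, and let $y$ be holomorphic on $B_1$ with $|y-f^p|_{C^1}\lesssim\kappa^4$. Since $|y(0)|+|dy(0)|\ge\tau/2$, one of two cases occurs.

- We have $|y|\ge c$ on $B_c$.
- The function $y$ is the first coordinate on a polydisc of fixed size in $B_1$, centred on $\{y=0\}$. The concentric polydisc of a quarter the size contains $B_c$.

In either case $\log(f'^p/y)=\log(f^p/y)-\gamma$ is holomorphic where $|y|>10\kappa$, with $L^2$ norm $\lesssim\kappa^4$. The mean value inequality on polydiscs of radii $(|y|/2,c,\dots,c)$ bounds it by $\lesssim\kappa^4/|y|$ for $|y|\geq20\kappa$. Thus, after a slight shrinking,
$$|f'^p-y|\lesssim\kappa^4\quad\text{for }|y|\ge20\kappa .\tag{3.4}$$
This proves (i).

In the first case put $y_p=f'^p$. In the second, expand $f'^p-y$ in a Laurent series in $y$, and let $y_p$ be $y$ plus the terms of nonnegative degree. By (3.4) and Cauchy's formula on $|y|=20\kappa$, the discarded part is $\lesssim\kappa^5/|y|$ for $|y|\ge40\kappa$.

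So $y_p$ is holomorphic on a ball of fixed radius, and $|y_p-f^p|\lesssim\kappa^4$ there. Moreover, for any fixed $c'>0$, we have $|y_p-f'^p|\lesssim\kappa^5$ where $\|f\|\ge c'$. On overlaps of these balls, therefore,
$$\|y_pe^{kP_p}-y_qe^{kP_q}\|\lesssim\kappa^5$$
where $\|f\|\ge c'$. Take $c'$ small and apply the maximum principle on the discs $\{|y|\le Cc'\}$ transverse to $\{y=0\}$. This extends the bound to the whole overlaps of slightly smaller balls.

Patch the functions $y_pe^{kP_p}$ with a partition of unity at scale $k^{-1/2}$. The result is exponentially close to $f$ in the rescaled charts, and satisfies (3.3) with $\kappa^5=e^{-5sk/4}$. Doing this for each component proves (ii). ∎

Start with an order $S(4/5)^j$ no larger than that of Lemma 3.1, and apply (ii) $j$ times. We obtain an admissible $F$ of order $S$ on $V_{t_0}$, where $t_0=a/2+4S$. Put
$$t_i=t_0+iS,\qquad V^i=V_{t_i}.$$
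Then $E\subset V^5$.

The zero set $Z=\{F=0\}\cap V^0$ is a smooth real surface. In the rescaled charts over compact subsets of $V^0$, it has bounded geometry and is within $\lesssim e^{-Sk}$ of a holomorphic curve in each $C^m$ norm. Give it the metric induced by $g$. The next lemma is where (3.1) is used.

**Lemma 3.3.** *There is a harmonic function $h$ on $Z\cap V^1$ with $\varphi\le h\le\varphi+\delta$.*

*Proof.* Let $\mathcal K$ be the family of entire maps $Y:\mathbf C^n\to\mathbf C^{n-1}$ with $Y(0)=0$ that satisfy (3.2) with the Euclidean metric and with $|\zeta|^2$ in place of $k\varphi$. This family is compact.

Near $0$, the curve $\{Y=0\}$ contains a graph $\Delta_Y\subset B_1$ over a tangent disc of fixed radius. Let $\nu_Y$ be the harmonic measure of $\Delta_Y$ at $0$. We claim that
$$\int|\ell|^2\,d\nu_Y\ge c_n>0\tag{3.5}$$
for all $Y\in\mathcal K$ and all linear forms $\ell$ of norm $1$.

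By compactness it suffices to show that the integral never vanishes. If it did, $\ell$ would vanish on the component $Z_0$ of $\{Y=0\}$ through $0$. On $Z_0$ we could then write $d\ell=\sum\alpha_j\,dY_j$ with holomorphic $\alpha_j$. By (3.2), $|\alpha|\le\tau^{-1}e^{-|\zeta|^2}$. Since $Z_0$ is closed and noncompact, the maximum principle gives $\alpha=0$. This is impossible, and (3.5) follows.

Choose a compact smoothly bounded $Z'\subset Z\cap V_{t_0+S/2}$ containing $Z\cap V^1$. Near $Z'$, the restriction of $\varphi$ to $Z$ is strictly subharmonic, so $Z'$ has no closed component. Let $h$ be harmonic on $Z'$ with boundary values $\varphi$, and extend it by $\varphi$. Then $h\ge\varphi$, and $h$ is subharmonic on $Z\cap V_{t_0+S/4}$.

Suppose $\max(h-\varphi)>\delta$ for infinitely many $k$. Then $h-\varphi+\delta\rho/\lambda$ attains its maximum over $Z$ at a point $p\in Z'$. By (3.1), the Levi form of $\rho$ at $p$, in the coordinates $z_p$, is at least $\eta^{-1}|\ell|^2$ for some unit linear form $\ell$.

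Let $\operatorname{Re}Q$, with $Q(0)=0$, be the pluriharmonic part of the second-order Taylor polynomial of $\varphi-\delta\rho/\lambda$ at $p$. On $Z\cap B_2$, the function $\Psi=k(h-h(p)-\operatorname{Re}Q)$ satisfies
$$\Psi(0)=0,\qquad\Delta\Psi\ge-o(1),\qquad\Psi\le|\zeta|^2-\frac{\delta}{\lambda\eta}|\ell(\zeta)|^2+o(1).$$
The middle inequality holds because $Z$ is exponentially close to a holomorphic curve.

Along a subsequence, $\ell$ converges and $F^p$ converges smoothly on compact sets to some $Y\in\mathcal K$. The corresponding discs in $Z$ converge smoothly to $\Delta_Y$, so their harmonic measures converge to $\nu_Y$. The sub-mean value inequality for $\Psi$ gives, in the limit,
$$0\le1-\frac{c_n\delta}{\lambda\eta}.$$
This contradicts the choice of $\eta$. ∎

**Lemma 3.4.** *There is a pluriharmonic function $H$ on $V^5\cap\{\|F\|<e^{-(4n+3)\delta k}\}$ with $|H-\varphi|\le2\delta$.*

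*Proof.* On $V^2\cap\{\|F\|<c\}$ let $\pi$ be the nearest point projection to $Z$ for $g$. By bounded geometry and interior estimates for $h$, all derivatives of $\pi$ and $h\circ\pi$ are $\lesssim1$. Along $Z$, the complex line $\mathcal L=\ker\partial F$ is within $\lesssim e^{-Sk}$ of $TZ$, and we orient $Z$ accordingly.

We first construct a Stein tube. At points of $Z$, the Riemannian Hessian of $h\circ\pi$ restricts on $TZ$ to the Hessian of $h$, which has trace zero. As $g$ is Kähler, the Levi form of $h\circ\pi$ on $\mathcal L$ is $\lesssim e^{-Sk}$. At the same points, the Levi form of $\|F\|^2$ is at least $c$ times the squared length of the component orthogonal to $\mathcal L$. Therefore, for a large fixed $L$, the function
$$\psi=-h\circ\pi+\rho/k+k^L\|F\|^2$$
satisfies $dd^c\psi\ge\frac3{4k}dd^c\rho$ along $Z$. Its third derivatives are $\lesssim1$. So, for a large fixed $L'>L$,
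$$dd^c\psi\ge\frac1{2k}dd^c\rho\quad\text{and}\quad|\psi+\varphi|<2\delta\qquad\text{on }\mathcal T=V^2\cap\{\|F\|<k^{-L'}\}.$$

Put $\kappa_\pm=e^{-(4n\mp2)\delta k}$ and
$$U=\{x\in\mathcal T:\ \tfrac1k\log|F|+\psi<-4n\delta,\quad\psi<-t_3,\quad\rho<a+b-t_3\}.$$
Then $U\Subset\mathcal T$ and
$$V^4\cap\{\|F\|<\kappa_-\}\subset U\subset\{\|F\|<\kappa_+\}.$$
The first defining function may be replaced by its maximum with $-(4n+1)\delta$. Where it is at least that constant, $\|F\|>e^{-(4n+3)\delta k}$. There the negative part of $dd^c\log|F|$ is $\lesssim e^{-Sk}\|F\|^{-3}$, which is exponentially small. So this maximum is psh, and $U$ is Stein.

The form $\theta=\pi^*(dh+i\,{*dh})$ is closed, with real part $d(h\circ\pi)$. Along $Z$, $d\pi$ is the orthogonal projection onto $TZ$, so $|\theta^{0,1}|\lesssim e^{-Sk}$ there. Hence $|\theta^{0,1}|\lesssim\kappa_+$ on $U$. Since $\operatorname{vol}U\lesssim\kappa_+^{2n-2}$, (H) gives $\gamma$ with
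$$\bar\partial\gamma=\theta^{0,1},\qquad|\gamma|_{L^2(U)}\lesssim\kappa_+^n.$$
The form $\theta-d\gamma$ is closed and of type $(1,0)$. Consequently $H=h\circ\pi-\operatorname{Re}\gamma$ is pluriharmonic.

Let $p$ lie in the set of the lemma. Use a holomorphic approximation of $F^p$ as the first $n-1$ coordinates near $p$. The polydisc centred at $p$ with radii $(c\kappa_-,\dots,c\kappa_-,c)$ lies in $U$. After rescaling it to unit size, $|\gamma(p)|$ is bounded by a constant times $|\gamma|_{L^2}+\sup|\bar\partial\gamma|$. Thus
$$|\gamma(p)|\lesssim\kappa_+^n\kappa_-^{1-n}+\kappa_+\le2e^{-2\delta k}.$$
Lemma 3.3 now gives $|H-\varphi|\le2\delta$. ∎

*Proof of Proposition 1.1.* Put
$$\beta=(4n+3)\delta,\qquad l_j=\tfrac1k\log\|f_j\|,\qquad l=\tfrac1k\log\|F\|=\max_jl_j+O(1/k).$$
Since $S/4>\beta+10\delta$, Lemma 3.2(i) allows us to define, for $j<n$,
$$U_j=V^5\cap\{l_j>-\beta-10\delta\},\qquad K_j=E\cap\{l_j\ge-\beta-9\delta\},$$
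$$H_j=\tfrac1k\log|f_j'|=\varphi+l_j+O(1/k).$$
With $H$ from Lemma 3.4, define
$$U_n=V^5\cap\{l<-\beta\},\qquad K_n=E\cap\{l\le-\beta-\delta\},\qquad H_n=H-\beta-5\delta.$$
Then $-\beta-7\delta\le H_n-\varphi\le-\beta-3\delta$.

The sets $U_j$ cover $E$. Considering separately the cases $l<-\beta$ and $l\ge-\beta$, we find
$$\varphi-\beta-7\delta\le W\le\varphi+O(1/k).$$
Hence $|W-u|\le S\le\varepsilon$.

For $j<n$ and off $K_j$, we have $H_j\le\varphi-\beta-9\delta+O(1/k)\le W-\delta$. Off $K_n$, we have $W\ge\varphi-\beta-\delta-O(1/k)\ge H_n+\delta$. Fix a large $k$ and take $\sigma=\delta$. ∎

*Proof of the Approximation Theorem 1.1.* (i) Choose $E$ with the given compact set in its interior, and apply Proposition 1.1. We may assume $\sigma\le\varepsilon$. At each interior point of $E$, let $w$ be the regularized maximum $\max_{\sigma/3}$ of those $H_j$ that are defined there.

Since $H_j$ can be deleted off $K_j$, the function $w$ is smooth and psh, and $|w-u|\le2\varepsilon$. Locally,
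$$dd^cw=\sum M_{ij}\,dH_i\wedge d^cH_j,$$
where $(M_{ij})$ is the Hessian of the regularized maximum. This matrix has size at most $n$ and annihilates $(1,\dots,1)$. So $dd^cw$ has rank at most $n-1$.

(ii) Let $\rho$ be a smooth strictly psh exhaustion, and let the compact set $K$ lie in $\Omega=\{\rho<b\}$. Apply Proposition 1.1 on $\{u>0\}$ with $\varepsilon=a$ small and $\sigma\le a/2$. The function $\hat W=\max(W,3a)$, extended by $3a$ where $u<2a$, is continuous and psh on $\Omega$.

Fix $j$, and put $K_j'=K_j\cap\{u\ge3a/2\}$ and $U_j'=U_j\cap\{u>a\}$. On $(\Omega\cap U_j')\setminus K_j'$ we have $H_j\le\hat W-\sigma$. Hence
$$W_j=\max(\hat W-\sigma/2,\,H_j),$$
extended by $\hat W-\sigma/2$ outside $U_j'$, is continuous and psh on $\Omega$, and $W_j\le\hat W$.

Take $\chi\in C_c^\infty(U_j')$ equal to $1$ near $K'_j$. Cover its support by finitely many balls with connected pairwise intersections, on which $H_j=\operatorname{Re}\phi_\alpha$ with $\phi_\alpha$ holomorphic. Let $\chi_\alpha$ be a subordinate partition of unity.

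The differences $\phi_\alpha-\phi_\beta$ are imaginary constants. By Dirichlet's approximation theorem there is a sequence $m\to\infty$, common to all $j$, along which every $e^{m(\phi_\alpha-\phi_\beta)}$ tends to $1$. Since $H_j\le W_j-\sigma/2$ on $\Omega\cap\operatorname{supp}d\chi$, the function
$$s_m=\chi\sum_\alpha\chi_\alpha e^{m\phi_\alpha}$$
satisfies $|\bar\partial s_m|=o(1)e^{mW_j}$ on $\Omega$. By (H) there is a holomorphic $g_j$ on $\Omega$ with
$$\int_\Omega|g_j-s_m|^2e^{-2mW_j}\to0.$$

The mean value inequality gives $\frac1m\log|g_j|\le\hat W+o(1)$ on $K$. Near the compact set $K\cap K_j'\cap\{H_j=\hat W\}$ we have $W_j=H_j$ and $\chi=1$. There the holomorphic functions $g_je^{-m\phi_\alpha}$ tend to $1$ in $L^2$, hence locally uniformly.

Put $G=(g_1,\dots,g_n)$. On $K\cap\{u\ge4a\}$ we have $\hat W=W$, so $\frac1m\log|G|\to W$ uniformly. On the rest of $K$, $0\le\frac1m\log^+|G|\le5a+o(1)$. Thus, for large $m$,
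$$\big|\tfrac1m\log^+|G|-u\big|\le6a\quad\text{on }K.$$
By the Oka–Weil theorem we may replace $G$ by a map holomorphic on $X$. ∎

*Proof of Theorem 1.2.* Fix a small $\varepsilon>0$, and choose $t>0$ with $C_0t<\varepsilon$. We enlarge $M$ to a compact domain $M'=\{0\le\psi\le1\}$ containing $M$ in its interior. Here $\psi$ will be smooth and strictly psh, with regular values $0$ and $1$, and $\{\psi=0\}\subset\{-t<r<0\}$.

In case (a), let $v\in\mathcal B$ be strictly psh. Hopf's lemma gives $dv\ne0$ on $\Gamma_1$. Also $dv\neq0$ on $\Gamma_0$, since at a critical point the Levi form of $v$ would vanish on the complex tangent space of $\Gamma_0$. Extend $v$ across $\partial M$. Let $\psi$ be a smooth $C^2$-approximation of $(v+t')/(1+2t')$, with $t'$ small. Then $\psi>1-\varepsilon$ on $\Gamma_1$.

In case (b), extend some $v\in\mathcal B$ by zero to $\Omega_0$, and as a $C^2$ function across $\Gamma_1$. Take a smooth strictly psh $\rho_0$ near $\overline\Omega$ with $-1\le\rho_0\le0$. Choose a Stein neighbourhood $\Omega'$ of $\overline\Omega$ on which $v'=v+\varepsilon\rho_0$ is psh, and such that $|v-1|<\varepsilon$ on $\Omega'\setminus\Omega$.

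Let $A=\Omega_0\setminus\{-t<r<0\}$, and let $\hat A$ be its holomorphic hull in $\Omega'$. A continuous psh function defined near $\hat A$ has the same maximum on $\hat A$ as on $A$. Applied to $v'$, this gives $\hat A\subset\Omega$. Applied to $v$, it then gives $\hat A\subset\overline\Omega_0$.

Suppose $x\in\hat A\cap\Gamma_0$. Compose $v$ with the small-time flow of a holomorphic vector field pointing into $M$ at $x$. The result is psh near $\hat A$, zero on $A$ and positive at $x$, which is impossible. Hence $\hat A\subset\Omega_0$.

By [H, Theorem 5.1.6], $\Omega'$ has a smooth strictly psh exhaustion $\psi$ that is negative on $\hat A$ and positive outside $\Omega_0$. After an affine change, $0$ and $1$ are regular values and $\psi<1$ on $\overline\Omega$.

In both cases, use (D) to solve $(dd^c\varphi_\eta)^n=\eta^n(dd^c\psi)^n$ on $M'$ with the boundary values of $\psi$. For $\eta'<\eta\le1$, comparison gives
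$$\varphi_{\eta'}+\eta(\psi-1)\le\varphi_\eta\le\varphi_{\eta'}.$$
So, as $\eta\to0$, $\varphi_\eta$ converges uniformly to a psh solution $u'\ge\psi$ of the homogeneous equation.

Extend $u'$ by zero across $\{\psi=0\}$. By (2.1), $u'<\varepsilon$ on $\Gamma_0$. On $\Gamma_1$ we have $u'>1-2\varepsilon$. This follows from $u'\ge\psi$ in case (a), and from the comparison $u'\ge v'/(1+\varepsilon)$ in case (b). Also $0<u'<1$ on $M$.

Apply Theorem 1.1(i) on $\{0<\psi<1\}$ with $\rho=-\log(1-\psi)$. In case (b), apply instead Theorem 1.1(ii) on $\{\psi<1\}$. We obtain a smooth $w\in\mathcal F$ with
$$(dd^cw)^n=0,\qquad w<3\varepsilon\ \text{ on }\Gamma_0,\qquad w>1-3\varepsilon\ \text{ on }\Gamma_1.$$
In case (b), $w=\frac1m\log|G|$. This proves the first assertion.

Let $w'\in\mathcal F$. A suitable regularized maximum of $3\varepsilon+(1-6\varepsilon)w'$ and $w$ equals the first function near $\Gamma_0$ and the second near $\Gamma_1$. Stokes' theorem gives $(1-6\varepsilon)^n\Phi_0(w')\le\Phi_1(w)$. By Theorem 2.1,
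$$\Phi_1(w)\ge(1-6\varepsilon)^nI_0.$$
The form $d^cw\wedge(dd^cw)^{n-1}$ is smooth and closed, so *every* current in the class of $\Gamma_1$ takes the value $\Phi_1(w)$ on it. Letting $\varepsilon\to0$ gives $N\{\Gamma_1\}\ge I_0$. The opposite inequality is part of Theorem 1.3, proved next.

Finally, for $G$ as in (1.3), the function $\log|G|/\log R$ belongs to $\mathcal F$ and solves the homogeneous equation on $M$. Its value of $\Phi_1$ is $(2\pi/\log R)^n\deg G$. So the supremum in (1.3) is at most $N\{\Gamma_1\}$, and the maps just constructed show that equality holds. ∎

*Proof of Theorem 1.3.* Let $w\in\mathcal F$. By Stokes' theorem, the integral of $d^cw\wedge(dd^cw)^{n-1}$ over a separating hypersurface lies in $[\Phi_0(w),\Phi_1(w)]$. The regular level sets of a Morse function on $(M;\Gamma_0,\Gamma_1)$ give a dense set of values in this interval. The infimum defining $N_*$ is therefore
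$$\max\{0,\ \Phi_0(w),\ -\Phi_1(w)\}.$$
By Theorem 2.1, its supremum over $\mathcal F$ is $I_0$. The inequality $N\le N_*$ holds by definition. ∎

*Remark.* Hypotheses (a) and (b) serve only to place $M$ inside the strongly pseudoconvex shells $M'$. Our construction needs a strictly psh function near $M$, so it does not apply when $M$ contains a compact analytic set of positive dimension. For such $M$, Theorem 1.3 settles the conjecture for $N_*$, but the equality $N=N_*$ is left open.
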